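\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}

\def\prf{\noindent\emph{Proof: }}
\def\qed{\hfill$\Box$}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\begin{document}
\title{A short proof of the Johnson--Talbot theorem in the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $d\geq 2$ let $G_d\subseteq\{0,1\}^d$ consist of the points of weight at
most one and the points of weight two that correspond to the edges of a
balanced complete bipartite graph. Johnson and Talbot proved that the largest
subsets of $\{0,1\}^n$ with no copy of $G_d$ have density tending to $2/3$,
and that every such set of density at least $2/3-\epsilon$ looks locally like
the hypercube with every third layer removed. We derive both statements from
one counting identity, obtained by adding the degrees at the two ends of an
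edge. The error term in the stability statement improves from
$4\epsilon^{1/6}$ to $2\epsilon^{1/3}$.

The same identity gives a proof by hand of Baber's computer-assisted theorem
that the $3$-cube with one vertex removed has vertex Tur\'an density $2/3$,
and shows that local stability holds for that configuration too.
\end{abstract}

\section{Introduction}
Write $V_n=\{0,1\}^n$ and $[n]=\{1,\ldots,n\}$. For $x\in V_n$ let $x^i$ be
the result of flipping coordinate $i$, and let $x^{ij}=(x^i)^j$. The
\emph{hypercube} $\mathcal{Q}_n$ is the graph on $V_n$ whose edges are the
pairs $\{x,x^i\}$. Its $4$-cycles are the \emph{squares}
$\{x,x^i,x^j,x^{ij}\}$ with $i\neq j$, and each edge lies in $n-1$ of them.
The \emph{weight} $|x|$ is the number of ones in $x$.

A \emph{copy} of a configuration $F\subseteq V_d$ is its image under an
injective map $V_d\to V_n$ that sends edges to edges. A set containing no copy
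of $F$ is \emph{$F$-free}, and $\mathrm{exc}(n,F)$ is the largest size of an
$F$-free subset of $V_n$. The \emph{vertex Tur\'an density} of $F$ is
\[
\lambda(F)=\lim_{n\to\infty}\frac{\mathrm{exc}(n,F)}{2^n}.
\]

Three consecutive weights occur in any square, so none of the sets
\[
S_r=\{x\in V_n:|x|\not\equiv r \bmod 3\},\qquad r=0,1,2,
\]
contains a square. The first theorem in the subject says that the largest of
these sets is optimal.

\begin{thm}[Kostochka \cite{K}; Johnson and Entringer \cite{JE}]\label{K:thm}
If $n\geq 2$ then $\mathrm{exc}(n,V_2)=\lceil 2^{n+1}/3\rceil$.
\end{thm}

Lozin \cite{L} has recently given a short proof of Theorem \ref{K:thm} in the
language of Boolean functions. We will not use this theorem.

Johnson and Talbot \cite{JT} showed that the density is still $2/3$ for a
sequence of larger configurations $G_d$, and described the local structure of
the near-extremal sets. Their theorem is the subject of this note, and theirs
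is the only earlier proof of the full statement that we know. Baber \cite{B}
later used flag algebras and a computer to obtain the density $2/3$ for $V_3$
with one point removed. For large subcubes, studied by Alon, Krech and Szab\'o
\cite{AKS}, the picture is different: Ellis, Ivan and Leader \cite{EIL} showed
that sets defined by weight alone are no longer optimal.

\section{Results}
For $d\geq 2$ let $G_d\subseteq V_d$ consist of all points of weight at most
one, and all points of weight two that have one of their ones in an odd
position and the other in an even position. The latter points form the edges
of the complete bipartite graph $K(\lceil d/2\rceil,\lfloor d/2\rfloor)$. Thus
$G_2=V_2$, and every $G_d$ contains a square.

Our notation follows \cite{JT}. Given $S\subseteq V_n$ and $x\in V_n$, put
\[
S^1(x)=\{i\in[n]:x^i\in S\},\qquad
S^2(x)=\left\{\{i,j\}\in\binom{[n]}{2}:x^{ij}\in S\right\},
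\]
and let $h_1(x)=|S^1(x)|$ be the number of neighbours of $x$ in $S$. The
symmetric difference
\[
D(x)=S^2(x)\,\Delta\left(\binom{[n]}{2}\setminus\binom{S^1(x)}{2}\right)
\]
is empty when $S=S_0$ and $x\in S$. In general it measures how far the second
neighbourhood of $x$ is from the pattern seen in $S_0$.

Here is the main theorem of Johnson and Talbot \cite[Theorem 2]{JT}. Their
statement asks only that $\delta\to0$ as $\epsilon\to0$, and their proof gives
$\delta=4\epsilon^{1/6}$.

\begin{thm}\label{gd:thm}
Let $d\geq 2$.
\begin{itemize}
\item[(i)] (Density) $\lambda(G_d)=2/3$.
\item[(ii)] (Local stability) Let $\epsilon>0$ and $\delta=2\epsilon^{1/3}$.
There is $n_0=n_0(\epsilon,d)$ with the following property. For every
$n\geq n_0$ and every $G_d$-free $S\subseteq V_n$ with
$|S|\geq(2/3-\epsilon)2^n$, some set $T\subseteq V_n$ of size at most
$\delta2^n$ satisfies
\begin{itemize}
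\item[(a)] $h_1(x)\geq(1-\delta)n$ whenever $x\notin S\cup T$;
\item[(b)] $|h_1(x)-n/2|\leq\delta n$ whenever $x\in S\setminus T$;
\item[(c)] $|D(x)|\leq\delta\binom n2$ whenever $x\in S\setminus T$.
\end{itemize}
\end{itemize}
\end{thm}

The idea is easiest to see when $S$ contains no square. If $x,x^i\in S$ then
$S^1(x)$ and $S^1(x^i)$ share only the element $i$, so
$h_1(x)+h_1(x^i)\leq n+1$. As in the textbook proof of Mantel's theorem
\cite{AZ,M}, the average degree inside $S$ is then at most $(n+1)/2$. So $S$
sends out at least $(n-1)|S|/2$ edges, while its complement can receive at
most $n(2^n-|S|)$. This forces $|S|\leq(2/3+o(1))2^n$. Lemma \ref{key:lem}
below is the same argument with every discarded term kept, and those terms are
what is needed for (a), (b) and (c).

The proof in \cite{JT} counts paths of length two, applies Cauchy--Schwarz to
$S$ and to its complement, and maximises a rational function of the average
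degree. A second count excludes the range in which the denominator is not
positive. Conditions (a), (b) and (c) then take three further arguments by
contradiction, one of them using a defect form of Cauchy--Schwarz. Here Lemma
\ref{key:lem} and Markov's inequality take the place of these steps. We do
keep the observation from \cite{JT} that a $G_d$-free set has few squares
through each point. Counting the edges that leave $S$ is also standard; it is
used in \cite{JT} and, for sets of bounded degree, in \cite{LLMY}.

\medskip
The method is not confined to $G_d$. Let $B_d=\{x\in V_d:|x|\leq2\}$, so that
a set is $B_3$-free exactly when it has at most six points in each
$3$-dimensional subcube. The value of $\lambda(B_3)$ below is due to Baber
\cite{B}.

\begin{thm}\label{b3:thm}
We have $\lambda(B_3)=2/3$. Moreover Theorem \ref{gd:thm}(ii) holds with $B_3$
in place of $G_d$, with $\delta=3\epsilon^{1/3}$ and
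$n_0=\max\{3,\lceil4/\epsilon\rceil\}$.
\end{thm}

\section{Proofs}
We need one classical fact, in a weak form whose proof we recall.

\begin{thm}[K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}]\label{kst:thm}
For fixed $d$, a $K(d,d)$-free graph on at most $n$ vertices has $o(n^2)$
edges.
\end{thm}
\prf
No $d$ vertices have $d$ common neighbours, so
$\sum_v\binom{\deg v}{d}\leq(d-1)\binom nd$. Hence for each fixed $\gamma>0$
only $O(1)$ vertices have degree above $\gamma n$, and there are at most
$\gamma n^2+O(n)$ edges.
\qed

\bigskip
Given $S\subseteq V_n$, call an edge of $\mathcal{Q}_n$ \emph{inner} if both
of its ends are in $S$, and \emph{outer} if neither is. Let $e$ and $\bar e$
be the numbers of inner and outer edges. Let $q$ be the number of squares
contained in $S$, and $t$ the number of squares in which an inner edge is
opposite an outer edge.

\begin{lem}\label{key:lem}
Every $S\subseteq V_n$ with $|S|=\alpha2^n$ satisfies
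\[
\sum_{x\in S}\left(h_1(x)-\frac n2\right)^2+n\bar e+t
=\frac34\left(\frac23-\alpha\right)n^22^n+e+4q.
\]
\end{lem}
\prf
An inner edge $E=\{x,y\}$ is opposite $n-1$ edges, one in each square through
$E$. Suppose that $q(E)$ of these are inner and $t(E)$ are outer; the rest
have exactly one end in $S$. Their ends, together with $x$ and $y$, list each
neighbour of $x$ and each neighbour of $y$ once. Therefore
\[
h_1(x)+h_1(y)=n+1+q(E)-t(E).
\]
A point $x\in S$ lies in $h_1(x)$ inner edges, so summing over $E$ gives
\[
\sum_{x\in S}h_1(x)^2=(n+1)e+4q-t.
\]
Since $\sum_{x\in S}h_1(x)=2e$, this can be rewritten as
\begin{equation}\label{var:eq}
\sum_{x\in S}\left(h_1(x)-\frac n2\right)^2+t=\frac{n^2|S|}{4}-ne+e+4q.
\end{equation}
Counting the edges between $S$ and its complement from each side gives
$n|S|-2e=n(2^n-|S|)-2\bar e$, that is, $e=\bar e+(\alpha-1/2)n2^n$.
Substituting this into the term $-ne$ of (\ref{var:eq}) proves the lemma.
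\qed

\bigskip
\noindent\emph{Proof of Theorem \ref{gd:thm}: }
The sets $S_0,S_1,S_2$ contain no square, so they are $G_d$-free. They cover
each point twice, so $\mathrm{exc}(n,G_d)\geq\frac23\,2^n$.

Now let $S\subseteq V_n$ be $G_d$-free. For $x\in S$, the squares in $S$
through $x$ correspond to the edges of the graph that $S^2(x)$ induces on
$S^1(x)$. A copy of $K(\lceil d/2\rceil,\lfloor d/2\rfloor)$ in this graph
would give a copy of $G_d$ in $S$, with $x$ as the point of weight zero. So by
Theorem \ref{kst:thm} there are $o(n^2)$ such squares. As $e\leq n2^{n-1}$, we
have
\begin{equation}\label{few:eq}
e+4q=o(n^22^n),
\end{equation}
uniformly in $S$. The left side of the identity in Lemma \ref{key:lem} is
non-negative, so $\alpha\leq2/3+o(1)$. This proves (i).

\medskip
For (ii) we may assume that $\delta<1$, since otherwise $T=V_n$ will do. By
(\ref{few:eq}) we can choose $n_0\geq d$ so that
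$e+4q\leq\epsilon n^22^n/4$ whenever $n\geq n_0$. If
$\alpha\geq2/3-\epsilon$ then Lemma \ref{key:lem} gives
\begin{equation}\label{b:eq}
\sum_{x\in S}\left(h_1(x)-\frac n2\right)^2+n\bar e\leq\epsilon n^22^n.
\end{equation}
In particular
\begin{equation}\label{a:eq}
\sum_{x\notin S}(n-h_1(x))=2\bar e\leq2\epsilon n2^n.
\end{equation}

Suppose that $x\in S$ and $\{i,j\}\in D(x)$. Then either $x^i,x^j,x^{ij}$ all
lie in $S$, or $x^{ij}$ and at least one of $x^i,x^j$ lie outside $S$. So the
square $\{x,x^i,x^j,x^{ij}\}$ is contained in $S$ or has an outer edge. There
are at most $(n-1)\bar e$ squares of the second kind, and each has at most two
points in $S$. Using $4q\leq\epsilon n^22^n/4\leq\epsilon\binom n22^n$ and
$\bar e\leq\epsilon n2^n$, we get
\begin{equation}\label{c:eq}
\sum_{x\in S}|D(x)|\leq4q+2(n-1)\bar e\leq5\epsilon\binom n22^n.
\end{equation}

Let $T$ consist of the points outside $S$ that violate the inequality in (a),
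and the points of $S$ that violate the inequality in (b) or (c). Markov's
inequality applied to (\ref{a:eq}), (\ref{b:eq}) and (\ref{c:eq}) gives
\[
|T|\leq\left(\frac{2\epsilon}{\delta}+\frac{\epsilon}{\delta^2}
+\frac{5\epsilon}{\delta}\right)2^n
\leq\frac{8\epsilon}{\delta^2}\,2^n=\delta2^n,
\]
which proves (ii).
\qed

\bigskip
For $B_3$ we replace (\ref{few:eq}) by showing that the term $t$ in Lemma
\ref{key:lem} compensates for the term $4q$. The averaging step is a familiar
form of the friendship paradox (cf.~Feld \cite{F}).

\bigskip
\noindent\emph{Proof of Theorem \ref{b3:thm}: }
Since $B_3$ contains a square, the sets $S_r$ again give the lower bound. Let
$S\subseteq V_n$ be $B_3$-free, with $n\geq3$. We claim that
\begin{equation}\label{qt:eq}
4q\leq t+e.
\end{equation}
Form a graph $H$ whose vertices are the inner edges, two being adjacent if
they are opposite sides of a square. Then $H$ has $2q$ edges and, in the
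notation of the proof of Lemma \ref{key:lem}, the degree of $E$ in $H$ is
$q(E)$.

Let $E$ and $E'$ be adjacent in $H$. Among the coordinates $k$ that are
constant on the square $E\cup E'$, exactly $q(E)-1$ have the property that
flipping $k$ takes $E$ to an inner edge $E^k$. For each of them,
$E\cup E'\cup E^k$ consists of six points of $S$ in one $3$-dimensional
subcube. The other two points of that subcube must therefore form an outer
edge, which is opposite $E'$. Hence $t(E')+1\geq q(E)$.

Average this inequality over the $q(E')$ neighbours $E$ of $E'$, and sum over
all $E'$ with $q(E')>0$. The result is
\[
t+e\geq\sum_{EE'}\left(\frac{q(E)}{q(E')}+\frac{q(E')}{q(E)}\right),
\]
where the sum is over the $2q$ edges of $H$. Each term is at least $2$, so
(\ref{qt:eq}) holds.

Combining Lemma \ref{key:lem} with (\ref{qt:eq}) and $2e\leq n2^n$ gives
\[
\sum_{x\in S}\left(h_1(x)-\frac n2\right)^2+n\bar e
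\leq\frac34\left(\frac23-\alpha\right)n^22^n+n2^n.
\]
Thus $\alpha\leq2/3+4/(3n)$, and so $\lambda(B_3)=2/3$.

If $\alpha\geq2/3-\epsilon$ and $n\geq4/\epsilon$ then the same inequality
gives (\ref{b:eq}), and hence (\ref{a:eq}). Every square counted by $t$ has an
outer edge, so
\[
4q\leq t+e\leq(n-1)\bar e+e\leq3\epsilon\binom n22^n.
\]
Therefore (\ref{c:eq}) holds with $7$ in place of $5$. Assuming $\delta<1$ and
defining $T$ as before, we obtain
$|T|\leq10\epsilon\delta^{-2}2^n\leq\delta2^n$.
\qed

\section{Questions}
The exponent $1/3$ in Theorem \ref{gd:thm} comes from condition (b) alone. By
(\ref{a:eq}) and (\ref{c:eq}), conditions (a) and (c) can be met with
$\delta=\sqrt{7\epsilon}$.

\begin{question}
Does Theorem \ref{gd:thm}(ii) hold with $\delta=O(\sqrt\epsilon)$?
\end{question}

Since $B_2=G_2$, Theorems \ref{gd:thm} and \ref{b3:thm} give
$\lambda(B_2)=\lambda(B_3)=2/3$. Our proof of (\ref{qt:eq}) does not extend to
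the next case.

\begin{question}
Is $\lambda(B_4)=2/3$?
\end{question}

\end{document}
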